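\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}

\title{Sharp Growth Bounds for Integer-Valued Entire Functions on a Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least growth of a transcendental entire function whose derivatives of order less than $s$ map the Gaussian integers into themselves. For finite $s$ the answer is order $2$ and type $s\pi/(2e)$, the case $s=1$ being the theorem of Masser and Gramain. For $s=\infty$ the least value of $\limsup r^{-2}\log\log\max_{|z|=r}|f(z)|$ is $2\pi/j_0^2$, where $j_0$ is the first positive zero of the Bessel function $J_0$. We also remove the hypothesis of complex multiplication. The sharp bound for $s=\infty$ holds on every lattice, apart from exponential polynomials, and the sharp bound for finite $s$ holds on a generic lattice. In particular, Gramain's theorem is true for all lattices outside countably many homothety classes.
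\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Fukasawa--Gel'fond problem.}
For an entire function $f$, put $|f|_r:=\max_{|z|\le r}|f(z)|$ and
\[
\tau(f):=\limsup_{r\to\infty}\frac{\log^+|f|_r}{r^2},\qquad
\chi(f):=\limsup_{r\to\infty}\frac{\log^+\log^+|f|_r}{r^2}.
\]
Fix an imaginary quadratic field $K\subset\C$ with ring of integers $\OO$. Let $\Omega\subset\C$ be a lattice, and let $a$ be the area of a period parallelogram. For $s\in\{1,2,\dots,\infty\}$, define
\[
\I_s(\Omega):=\{f\text{ entire}: f^{(i)}(\omega)\in\OO\text{ for all }\omega\in\Omega\text{ and }0\le i<s\}.
\]
This is a ring, and it is stable under translation by $\Omega$. The problem is to find how slowly a transcendental element of $\I_s(\Omega)$ can grow.

P\'olya~\cite{Polya15} showed in 1915 that $2^z$ is the slowest transcendental entire function with integer values at $0,1,2,\dots$. Fukasawa~\cite{Fukasawa} took up the case $\Omega=\OO=\Z[i]$ and $s=1$. In this case Gel'fond~\cite{Gelfond29a} proved that $\tau(f)\ge 10^{-45}$ for transcendental $f$, as a first step towards Hilbert's seventh problem. After further work of Cayford~\cite{Cayford} and Gruman~\cite{Gruman}, Masser~\cite{Masser} constructed transcendental examples with
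\[
\tau(f)\le\frac{\pi}{2e},
\]
and Gramain~\cite{Gramain} proved that this constant is optimal. We refer to Waldschmidt~\cite{Waldschmidt} for a survey.

This leaves two questions. The first concerns derivatives. On the non-negative integers, finitely many derivatives were considered by Gel'fond~\cite{Gelfond29b}, Selberg~\cite{Selberg}, Bundschuh and Zudilin~\cite{BZ}, and Welter~\cite{WelterA}. All derivatives at the integers were considered by Fridman~\cite{Fridman}, Sato~\cite{Sato}, and Welter~\cite{WelterB}. The upper and lower bounds in these papers do not meet. On $\Z[i]$ with $2\le s<\infty$, Gramain's theorem and the $s$-th power of the Weierstrass sigma function place the least type between $\pi/(2e)$ and $s\pi/2$. The second question concerns other lattices. Gramain's theorem is about lattices in $K$, on which a multiple of $z$ is integer-valued. A general lattice carries no such auxiliary function. We know of no earlier sharp result on either question.

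\subsection{Main Results}
For finite $s$, let
\[
\tau_s:=\frac{s\pi}{2ea}.
\]

\begin{theorem}\label{main1}
Let $1\le s<\infty$.
\begin{enumerate}
\item For every lattice $\Omega$, the ring $\I_s(\Omega)$ contains uncountably many functions with $\tau(f)=\tau_s$, and only countably many with $\tau(f)<\tau_s$.
\item If $\Omega\subset K$, then every $f\in\I_s(\Omega)$ with $\tau(f)<\tau_s$ is a polynomial.
\end{enumerate}
\end{theorem}

Call a lattice $\Omega$ \emph{$s$-exceptional} if $\I_s(\Omega)$ contains a non-constant function with $\tau(f)<\tau_s$. For $s=1$ this depends only on the homothety class of $\Omega$. An \emph{exponential polynomial} is a finite sum of functions $p(z)e^{\mu z}$ with $p\in\C[z]$ and $\mu\in\C$.

\begin{theorem}\label{main2}
The following statements hold.
\begin{enumerate}
\item Only countably many homothety classes of lattices are $1$-exceptional.
\item For $2\le s<\infty$, each homothety class contains only countably many $s$-exceptional lattices.
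\item For every lattice $\Omega$, every $f\in\I_1(\Omega)$ with $\tau(f)<\tau_1/2$ is an exponential polynomial.
\end{enumerate}
\end{theorem}

When all derivatives are integral, we obtain the sharp bound on every lattice. Let $j_0=2.4048\dots$ be the first positive zero of the Bessel function $J_0$, and let
\[
\lambda:=\frac{2\pi}{aj_0^2}.
\]

\begin{theorem}\label{main3}
Let $\Omega$ be any lattice.
\begin{enumerate}
\item The ring $\I_\infty(\Omega)$ contains uncountably many functions with $\chi(f)=\lambda$.
\item Every $f\in\I_\infty(\Omega)$ with $\chi(f)<\lambda$ is an exponential polynomial. If $\Omega\subset K$, it is a polynomial.
\end{enumerate}
\end{theorem}

Taking $\Omega=\OO=\Z[i]$ settles the problem on the Gaussian integers for every $s$.

\begin{corollary}\label{gauss}
Let $\Omega=\OO=\Z[i]$. For finite $s$, the minimum of $\tau(f)$ over the transcendental $f\in\I_s(\Omega)$ is $s\pi/(2e)$. The minimum of $\chi(f)$ over the transcendental $f\in\I_\infty(\Omega)$ is $2\pi/j_0^2=1.0864\dots$.
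\end{corollary}

The table compares Corollary~\ref{gauss} with the classical results on $\Z[i]$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline Authors & Year & Multiplicity & Result\\\hline\hline
Gel'fond~\cite{Gelfond29a} & 1929 & $s=1$ & $\inf\tau\ge 10^{-45}$\\\hline
Masser~\cite{Masser} & 1980 & $s=1$ & $\inf\tau\le \pi/(2e)$\\\hline
Gramain~\cite{Gramain} & 1981 & $s=1$ & $\inf\tau\ge \pi/(2e)$\\\hline
This paper & 2026 & $2\le s<\infty$ & $\min\tau=s\pi/(2e)$\\\hline
This paper & 2026 & $s=\infty$ & $\min\chi=2\pi/j_0^2$\\\hline
\end{tabular}
\end{center}

\begin{remark}
The exceptions in Theorems~\ref{main2} and~\ref{main3} do occur. Let $u=(3+\sqrt5)/2$, and let $\Omega$ be generated by $(\log u)/\sqrt5$ and $2\pi i/\sqrt5$. On $\Omega$, the function $f(z)=2\cosh(\sqrt5z)$ and its derivative take the integer values $u^n+u^{-n}$ and $\sqrt5(u^n-u^{-n})$. Since $f''=5f$, we have $f\in\I_\infty(\Omega)$.

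Our results leave one case undecided. If $s$ is finite and $\Omega\not\subset K$ is $s$-exceptional, we do not know whether every $f\in\I_s(\Omega)$ with $\tau(f)<\tau_s$ is an exponential polynomial.
\end{remark}

\subsection{Method of Proof}
Suppose that a function vanishes to order $u(\omega)$ at each $\omega\in\Omega$. The size of its next derivative at a lattice point $\zeta$ is governed by
\begin{equation}\label{field}
\log u(\zeta)!+\sum_{\omega\ne\zeta}u(\omega)\log|\zeta-\omega|,
\end{equation}
which is a logarithmic potential plus a self-interaction term. A lower bound for~\eqref{field} lets us construct integer-valued functions by Newton series, as Masser did. An upper bound forces the next derivative to vanish. The two bounds match when~\eqref{field} has the same value at all points where we add a zero.

For finite $s$ it is enough to fill discs. For $s=\infty$ we take $u(\omega)\approx M\phi(|\omega|/r)$. The condition becomes
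\[
\phi\log M+\frac{r^2}{a}U_\phi=0
\]
on the unit disc, where $U_\phi$ is the logarithmic potential of the density $\phi$. Applying the Laplacian gives Bessel's equation, so $\phi(x)=J_0(j_0x)$ and $\log M=\lambda r^2$.

Below the critical growth, Siegel's lemma now gives functional equations for $f$. For Theorem~\ref{main1} these are difference equations, and this part of the argument follows Gramain's strategy. For Theorem~\ref{main3} we obtain a differential equation of a kind studied by Cayford and Straus~\cite{CS}.

For finite $s$ and a general lattice we have no functional equation. We show instead that the pair $(\Omega,f)$ is isolated. A sequence of nearby pairs would produce an entire function $g$ for which $g/f'$ is quasi-periodic, and this would force $f'$ to have too many zeros. Passing from isolation to countability is in the spirit of Pisot's countability theorem on powers modulo one, see~\cite[Chapter I]{Salem}. The last part of Theorem~\ref{main2} adapts the Hankel determinant method of P\'olya~\cite{Polya28}.

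\subsection{Organization of the Paper}
Section~\ref{nodes} constructs the interpolation nodes. Section~\ref{critical} uses them to locate the critical growth and to produce linear relations below it. Theorems~\ref{main1}, \ref{main2} and~\ref{main3} are proved in sections~\ref{proof1}, \ref{proof2} and~\ref{proof3}. Appendix~\ref{radial} computes the two potentials that we need. Implied constants may depend on $K$, $\Omega$ and $s$.

\section{Interpolation nodes and logarithmic potentials}\label{nodes}

A \emph{node sequence} is a sequence $z_0,z_1,\dots$ in $\Omega$ in which every lattice point occurs exactly $s$ times. Given such a sequence, define
\[
u_N(\omega):=\#\{n<N:z_n=\omega\},\qquad P_N(z):=\prod_{n<N}(z-z_n),\qquad \ell_N(F):=F^{(u_N(z_N))}(z_N),
\]
and
\[
W_N:=|\ell_N(P_N)|=u_N(z_N)!\prod_{\omega\neq z_N}|z_N-\omega|^{u_N(\omega)}.
\]
An entire function $F$ lies in $\I_s(\Omega)$ if and only if $\ell_N(F)\in\OO$ for all $N$. It is divisible by $P_N$ if and only if $\ell_n(F)=0$ for all $n<N$. The goal of this section is the following proposition.

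\begin{proposition}\label{nodeprop}
Let $1\le s\le\infty$. There are a node sequence, a non-decreasing sequence $r_N\to\infty$ with $|z_N|\le r_N$, and a continuous, strictly increasing function $\psi$ on $[0,\infty)$ with $\psi(x)=\log x$ for $x\ge1$, such that the following hold as $N\to\infty$.
\begin{enumerate}
\item $N\sim 2e\tau_sr_N^2$ if $s<\infty$, and $\log N\sim\lambda r_N^2$ if $s=\infty$.
\item $\log|P_N(z)|\le N\log r_N+N\psi(|z|/r_N)+o(N)$, uniformly for $z\in\C$.
\item For fixed $t>1$, $\log|P_N(z)|=N\log|z|+o(N)$, uniformly for $|z|=tr_N$.
\item $\log W_N=N\log r_N+o(N)$.
\end{enumerate}
\end{proposition}

We first compare lattice sums with integrals. For a Lipschitz function $\phi:[0,1]\to[0,1]$, let
\[
m_\phi:=\int_{|w|\le1}\phi(|w|)\,dA(w),\qquad U_\phi(x):=\int_{|w|\le1}\phi(|w|)\log|x-w|\,dA(w),
\]
where $dA$ is area measure.

\begin{lemma}\label{riemann}
Fix $\phi$ and $t\ge1$. For $r\ge2$ and $|z|\le tr$,
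\begin{align*}
\sum_{|\omega|\le r}\phi(|\omega|/r)&=\frac{m_\phi r^2}{a}+O(r),\\
\sum_{|\omega|\le r}\phi(|\omega|/r)\log^+|z-\omega|&=\frac{r^2}{a}\bigl(m_\phi\log r+U_\phi(|z|/r)\bigr)+O(r\log r).
\end{align*}
The same holds for the sums over $|\omega|<r$.
\end{lemma}

\begin{proof}
Tile the plane by period parallelograms centred at the lattice points. Only $O(r)$ of them meet the circle $|w|=r$, and the function $\phi(|w|/r)\log^+|z-w|$ is $O(\log r)$ on the disc $|w|\le r$. On a parallelogram inside the disc with centre $\omega$, the oscillation of this function is
\[
O\left(\frac{\log r}{r}+\frac{1}{1+|z-\omega|}\right).
\]
These bounds sum to $O(r\log r)$. So the second sum equals
\[
\frac1a\int_{|w|\le r}\phi(|w|/r)\log^+|z-w|\,dA(w)+O(r\log r).
\]
Replacing $\log^+$ by $\log$ changes the integral by $O(1)$, and rescaling gives the stated formula. The first sum is treated in the same way, without the logarithm.
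\end{proof}

\begin{proof}[Proof of Proposition~\ref{nodeprop}]
Suppose first that $s<\infty$. List $\Omega$ by non-decreasing modulus, repeating each point $s$ times. Put $r_N:=|z_N|$, $\phi:=1$ and $M:=s$. Then $u_N(\omega)=M$ for $|\omega|<r_N$.

Suppose next that $s=\infty$. Let $\phi(x):=J_0(j_0x)$ on $[0,1]$ and $\phi(x):=0$ for $x>1$. For each $\omega$, the function
\[
r\mapsto e^{\lambda r^2}\phi(|\omega|/r)
\]
is continuous, non-decreasing and unbounded on $[1,\infty)$. For an integer $i\ge1$, let $r(\omega,i)$ be the least $r\ge1$ at which it is at least $i$. The inequality $r(\omega,i)\le r$ forces $|\omega|<r$ and $i\le e^{\lambda r^2}$. So we can list all pairs $(\omega,i)$ by non-decreasing $r(\omega,i)$. If $(\omega,i)$ has position $N$, put $z_N:=\omega$, $r_N:=r(\omega,i)$ and $M:=e^{\lambda r_N^2}$. When $r_N>1$, every pair with $i<M\phi(|\omega|/r_N)$ comes before position $N$, and every pair with $i>M\phi(|\omega|/r_N)$ comes after it. Hence
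\begin{equation}\label{profile}
M\phi(|\omega|/r_N)-1\le u_N(\omega)\le M\phi(|\omega|/r_N).
\end{equation}

From now on we treat both cases together and write $r=r_N$. The function $u_N$ is supported in $|\omega|\le r$, is bounded by $M$, and satisfies
\[
\sum_{|\omega|\le r}\bigl|u_N(\omega)-M\phi(|\omega|/r)\bigr|=O(Mr).
\]
By Lemma~\ref{riemann}, $N=Mm_\phi r^2/a+O(Mr)$. This proves (1) and shows that $Mr\log r=o(N)$. The same lemma then gives
\begin{equation}\label{potsum}
\sum_\omega u_N(\omega)\log^+|z-\omega|=N\log r+\frac{Mr^2}{a}U_\phi(|z|/r)+o(N)
\end{equation}
uniformly for $|z|\le tr$. Let $\psi:=U_\phi/m_\phi$, which has the required properties by Appendix~\ref{radial}. The middle term on the right of~\eqref{potsum} is $N\psi(|z|/r)+o(N)$. This gives (3), because $|z-\omega|\ge1$ there for large $N$. It also gives (2) for $|z|\le r$. For $|z|>r$, apply the maximum principle to $P_N(z)/z^N$.

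It remains to prove (4). A bounded number of lattice points lie within distance $1$ of $z_N$. So with $x=|z_N|/r$, equation~\eqref{potsum} implies that
\[
\log W_N=\log u_N(z_N)!+\frac{Mr^2}{a}U_\phi(x)+N\log r+o(N).
\]
If $s<\infty$, the factorial is bounded, $x=1$ and $U_\phi(1)=0$. Let $s=\infty$. For $0\le u\le M$ we have $1\le M^u/u!\le e^M$. Together with~\eqref{profile}, this gives
\[
\log u_N(z_N)!=u_N(z_N)\log M+O(M)=\lambda Mr^2\phi(x)+O(M).
\]
By~\eqref{besselpot}, $U_\phi(x)/a=-\lambda\phi(x)$. The two terms cancel, and (4) follows.
\end{proof}

\section{The critical growth}\label{critical}

We fix the nodes of Proposition~\ref{nodeprop}. If $s<\infty$, call $f$ \emph{critical} when $\tau(f)=\tau_s$ and \emph{subcritical} when $\tau(f)<\tau_s$. If $s=\infty$, use the same words for $\chi(f)=\lambda$ and $\chi(f)<\lambda$. The next proposition contains part (1) of Theorems~\ref{main1} and~\ref{main3}.

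\begin{proposition}\label{critprop}
For every $\Omega$ and $1\le s\le\infty$, the ring $\I_s(\Omega)$ contains uncountably many critical functions and only countably many subcritical functions.
\end{proposition}

We need two lemmas.

\begin{lemma}\label{schwarz}
Fix $t>1$. If $F$ is entire and $\ell_n(F)=0$ for all $n<N$, then
\[
\max\bigl(|\ell_N(F)|,|F|_{r_N}\bigr)\le t^{-N}e^{o(N)}|F|_{tr_N},
\]
where $o(N)$ does not depend on $F$.
\end{lemma}

\begin{proof}
Write $F=P_NH$. By Proposition~\ref{nodeprop}(3), $|H|_{tr_N}\le (tr_N)^{-N}e^{o(N)}|F|_{tr_N}$. We have $|\ell_N(F)|=W_N|H(z_N)|$. Both $W_N$ and $|P_N|_{r_N}$ are at most $r_N^Ne^{o(N)}$, by parts (4) and (2) of the same proposition.
\end{proof}

\begin{lemma}\label{unique}
Let $t>1$ and $0<\kappa<\log t$. There is $N_0=N_0(t,\kappa)$ with the following property. Suppose that $N\ge N_0$, that $F\in\I_s(\Omega)$, that $\ell_n(F)=0$ for $n<N$, and that $|F|_{tr_n}\le e^{\kappa n}$ for $n\ge N$. Then $F=0$.
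\end{lemma}

\begin{proof}
A non-zero element of $\OO$ has modulus at least $1$. So Lemma~\ref{schwarz} and induction give $\ell_n(F)=0$ for all $n$. The same lemma then shows that $|F|_{r_n}\to0$.
\end{proof}

We record what subcritical growth means on the circles $|z|=tr_n$. If $s<\infty$, Proposition~\ref{nodeprop}(1) gives
\begin{equation}\label{subfinite}
\limsup_{n\to\infty}\frac1n\log^+|f|_{\sqrt e\,r_n}\le\frac{\tau(f)}{2\tau_s}<\frac12=\log\sqrt e.
\end{equation}
If $s=\infty$, choose $t>1$ and $\theta<1$ with $t^2\chi(f)<\theta\lambda$. Then
\begin{equation}\label{subinfinite}
\log^+|f|_{tr_n+1}\le n^\theta\quad\text{for all large }n.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{critprop}]
Let $f\in\I_s(\Omega)$ be subcritical. By~\eqref{subfinite} or~\eqref{subinfinite}, there are rational numbers $t>1$ and $0<\kappa<\log t$, and an integer $N\ge N_0(t,\kappa)$, such that $|f|_{tr_n}\le\frac12e^{\kappa n}$ for $n\ge N$. By Lemma~\ref{unique}, the data $t,\kappa,N,\ell_0(f),\dots,\ell_{N-1}(f)$ determine $f$. So the subcritical functions form a countable set. It is now enough to construct uncountably many functions of at most critical growth.

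Choose $C$ so that every closed disc of radius $C$ contains two elements of $\OO$. We choose $\gamma_0,\gamma_1,\dots$ in turn so that
\[
|\gamma_N|W_N\le C\quad\text{and}\quad \ell_N\Bigl(\sum_{n\le N}\gamma_nP_n\Bigr)\in\OO.
\]
There are at least two choices at each step. Let $f:=\sum_N\gamma_NP_N$. Finitely many terms do not affect the growth, and for the others Proposition~\ref{nodeprop} gives
\[
|\gamma_NP_N|_r\le\exp\bigl(N\psi(r/r_N)+o(N)\bigr),
\]
uniformly in $r$. Fix $\delta>0$. Since $\psi(1/(1+\delta))<0$, the terms with $r_N\ge(1+\delta)r$ have a sum that is bounded independently of $r$. So $f$ is entire. As $\ell_n(P_N)=0$ for $n<N$, we have $f\in\I_s(\Omega)$, and different choices give different functions.

Consider the terms with $r_N<(1+\delta)r$. If $s<\infty$, they have $N=O(r^2)$, and
\[
N\log\frac{r}{r_N}=\frac N2\log\frac{2e\tau_sr^2}{N}+o(N)\le\tau_sr^2+o(r^2).
\]
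Since $\psi\le\log^+$, we obtain $\tau(f)\le\tau_s$. If $s=\infty$, these terms have $\log N\le(\lambda+o(1))(1+\delta)^2r^2$, and each is at most $\exp(N\log r+O(N))$. So $\chi(f)\le(1+\delta)^2\lambda$, and we let $\delta\to0$.
\end{proof}

All our functional equations come from the next proposition. It uses Siegel's lemma in the following form~\cite[Lemma 2.9.1]{BG}: a system of $m$ homogeneous linear equations in $L>m$ unknowns, with integer coefficients of absolute value at most $B\ge 1$, has a non-zero integer solution with entries of absolute value at most $(LB)^{m/(L-m)}$.

\begin{proposition}\label{relations}
Let $t>1$, $0<\kappa<\log t$ and $0<\varepsilon<1$, and let $N$ be large in terms of these numbers. Suppose that $L\ge N^{1+\varepsilon}$ and that $F_1,\dots,F_L\in\I_s(\Omega)$ satisfy $|F_l|_{tr_n}\le e^{\kappa n}$ for all $l$ and all $n\ge N$. Then $\sum_lc_lF_l=0$ for some integers $c_l$, not all zero.
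\end{proposition}

\begin{proof}
We may assume that $L=\lceil N^{1+\varepsilon}\rceil$ and $r_N+1\le tr_N$. By Cauchy's inequality, $|\ell_n(F_l)|\le N!\,e^{\kappa N}$ for $n<N$. Put $F=\sum_lc_lF_l$. In a $\Z$-basis of $\OO$, the conditions $\ell_n(F)=0$ for $n<N$ are $2N$ linear equations in the $c_l$ with integer coefficients of size $e^{O(N\log N)}$. Siegel's lemma gives a non-zero solution with
\[
\log\max_l|c_l|=O(N^{1-\varepsilon}\log N)=o(N).
\]
Fix $\kappa'$ with $\kappa<\kappa'<\log t$. For large $N$ we have $|F|_{tr_n}\le e^{\kappa'n}$ for all $n\ge N$. So $F=0$ by Lemma~\ref{unique}.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{proof1}

Let $\omega_1,\omega_2$ be a basis of $\Omega$. We first show that difference equations in two directions force growth far below order $2$.

\begin{lemma}\label{twodiff}
Let $f$ be entire. Suppose that for each $\omega\in\{\omega_1,\omega_2\}$ there are polynomials $p_0,\dots,p_k$, not all zero, with $\sum_hp_h(z)f(z+h\omega)=0$. Then $\log^+|f|_r=O(r\log r)$.
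\end{lemma}

\begin{proof}
We may assume that $f\ne0$ and, after a shift, that $p_0p_k\neq0$. Then $k\ge1$. Solving the equation for its first and for its last term gives
\[
|f(z)|\le|z|^C\max_{1\le h\le k}|f(z\pm h\omega)|
\]
for either sign and all large $|z|$, with a constant $C$. Put $\|x\omega_1+y\omega_2\|:=|x|+|y|$ for real $x,y$. If $\|z\|$ is large, we can choose $\omega$ and the sign so that every point on the right has norm at most $\|z\|-1$. So $B(\rho):=\max_{\|z\|\le\rho}|f(z)|$ satisfies $B(\rho)\le\rho^{C+1}B(\rho-1)$ for large $\rho$. The lemma follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Part (1) is Proposition~\ref{critprop}. For part (2), choose an integer $D\ge1$ with $D\Omega\subset\OO$. Then $Dz\in\I_s(\Omega)$. Let $f\in\I_s(\Omega)$ be subcritical, let $t=\sqrt e$, and fix $\kappa$ with $\tau(f)/(2\tau_s)<\kappa<1/2$.

For $\omega\in\{\omega_1,\omega_2\}$ and large $N$, consider the functions
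\[
(Dz)^if(z+h\omega),\qquad 0\le i<N^{5/6},\quad 0\le h<N^{1/3}.
\]
They lie in $\I_s(\Omega)$, and there are at least $N^{7/6}$ pairs $(i,h)$. Recall that $r_n\asymp\sqrt n$. For $n\ge N$, the logarithm of the modulus of each function on $|z|\le tr_n$ is at most
\[
O(n^{5/6}\log n)+(\tau(f)+o(1))\bigl(tr_n+O(n^{1/3})\bigr)^2\le\kappa n.
\]
Proposition~\ref{relations} gives the difference equations of Lemma~\ref{twodiff}. Hence $\log^+|f|_r=O(r\log r)$.

Now consider the functions $(Dz)^if(z)^h$, with $i$ and $h$ in the same ranges. For $n\ge N$, the logarithm of the modulus of each on $|z|\le tr_n$ is at most $O(n^{5/6}\log n)$. A second application of Proposition~\ref{relations} shows that $f$ is algebraic over $\C(z)$. An entire algebraic function is a polynomial.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{proof2}

In this section $s$ is finite, and we put
\[
b:=e\tau_s=\frac{s\pi}{2a}.
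\]

\subsection{Rigidity of the lattice}
Parts (1) and (2) follow from the next proposition.

\begin{proposition}\label{rigid}
Let $f\in\I_s(\Omega)$ be non-constant, and let $0<\sigma<\tau_s$ and $B>0$. Let $\beta_k\to0$ be non-zero complex numbers, and put
\[
c_k(z):=\begin{cases}\beta_k\bar z&\text{if }s=1,\\ \beta_kz&\text{if }s\ge2,\end{cases}
\qquad \Omega_k:=\{\omega+c_k(\omega):\omega\in\Omega\}.
\]
Then no sequence $f_k\in\I_s(\Omega_k)$ with $|f_k(z)|\le Be^{\sigma|z|^2}$ converges to $f$ locally uniformly.
\end{proposition}

We need a form of Lemma~\ref{schwarz} for functions that are only small at the nodes.

\begin{lemma}\label{stable}
There is $C>0$ such that for all large $r$, all entire $F$ and all $|z|\le r+1$,
\[
|F(z)|\le r^{Cr}e^{b|z|^2}\Bigl(\max_{|\omega|<r,\ i<s}|F^{(i)}(\omega)|e^{-b|\omega|^2}+e^{-2br^2}|F|_{\sqrt e\,r}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $P(w):=\prod_{|\omega|<r}(w-\omega)^s$. Choose $0<\rho_0<1/4$ so that the closed discs of radius $2\rho_0$ around the lattice points are disjoint. By Lemma~\ref{riemann} and~\eqref{discpot},
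\[
\log|P(w)|=2br^2\log r+O(r\log r)+
\begin{cases}b|w|^2-br^2&\text{if }|w|\le r+2\text{ and }\operatorname{dist}(w,\Omega)\ge\rho_0,\\ br^2&\text{if }|w|=\sqrt e\,r.\end{cases}
\]
Let $T_\omega$ be the Taylor polynomial of $F$ at $\omega$ of degree less than $s$. If $|z|\le r+2$ and $\operatorname{dist}(z,\Omega)\ge2\rho_0$, the residue theorem gives
\[
\frac{F(z)}{P(z)}=\frac1{2\pi i}\oint_{|w|=\sqrt e\,r}\frac{F(w)\,dw}{P(w)(w-z)}-\sum_{|\omega|<r}\frac1{2\pi i}\oint_{|w-\omega|=\rho_0}\frac{T_\omega(w)\,dw}{P(w)(w-z)}.
\]
Inserting the estimates for $P$ proves the inequality for such $z$. For the remaining $z$, apply the maximum principle on the discs of radius $2\rho_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Suppose that such a sequence exists. We take $k$ large and write $\delta=|\beta_k|$ and $F=f_k-f$. Implied constants in this proof do not depend on $k$. We increase $\sigma$ slightly, keeping $\sigma<\tau_s$. By Cauchy's inequality and Taylor's formula, we may then assume that $f^{(i)}$ and $f_k^{(i)}$ are $O(e^{\sigma|z|^2})$ for $i\le s$, and that for $i<s$,
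\begin{equation}\label{taylor}
\begin{aligned}
f_k^{(i)}(z+c_k(z))-f_k^{(i)}(z)&=O(\delta e^{\sigma|z|^2}),\\
f_k^{(i)}(z+c_k(z))-f_k^{(i)}(z)-c_k(z)f_k^{(i+1)}(z)&=O(\delta^2e^{\sigma|z|^2}).
\end{aligned}
\end{equation}
Put $\eta:=b-e\sigma>0$, and define $r$ by
\[
\delta=e^{-(b+\eta/2)r^2}.
\]
Note that $r\to\infty$ as $k\to\infty$.

\medskip
\emph{Step 1. The integer values agree on $|\omega|<r$.} For $i<s$, let
\[
d_i(\omega):=f_k^{(i)}(\omega+c_k(\omega))-f^{(i)}(\omega)\in\OO.
\]
By~\eqref{taylor}, $F^{(i)}(\omega)=d_i(\omega)+O(\delta e^{\sigma|\omega|^2})$. Suppose that some $d_i(\zeta)$ is non-zero, and take $\rho=|\zeta|$ minimal. Each fixed $d_i(\omega)$ tends to $0$ and so is eventually zero. Hence $\rho\to\infty$ as $k\to\infty$. Lemma~\ref{stable} with radius $\rho$, followed by Cauchy's inequality at $\zeta$, gives
\[
1\le|d_i(\zeta)|\le\rho^{O(\rho)}\bigl(\delta e^{b\rho^2}+e^{-\eta\rho^2}\bigr).
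\]
So $\delta\ge e^{-(b+o(1))\rho^2}$, and $\rho\ge r$ for large $k$. Thus $d_i(\omega)=0$ whenever $|\omega|<r$. Put $E_\omega(z):=F(z)+c_k(\omega)f_k'(z)$. By~\eqref{taylor},
\begin{equation}\label{jets}
F^{(i)}(\omega)=O(\delta e^{\sigma|\omega|^2}),\qquad E_\omega^{(i)}(\omega)=O(\delta^2e^{\sigma|\omega|^2})\qquad(|\omega|<r,\ i<s).
\end{equation}

\medskip
\emph{Step 2. The difference is small on a disc.} Let $\varepsilon:=\eta/(8b)$. We claim that
\begin{equation}\label{small}
|F(z)|\le r^{O(r)}\delta e^{\sigma|z|^2}\qquad(|z|\le\varepsilon r).
\end{equation}
Fix such a $z$, and let $H(w):=F(w)e^{2(b-\sigma)\bar zw}$. Since $2|z||\omega|-|\omega|^2\le|z|^2$, the first estimate in~\eqref{jets} gives
\[
|H^{(i)}(\omega)|e^{-b|\omega|^2}=O\bigl(r^s\delta e^{(b-\sigma)|z|^2}\bigr)\qquad(|\omega|<r,\ i<s).
\]
Since $2b\sqrt e\,\varepsilon\le\eta/2$, we also have
\[
e^{-2br^2}|H|_{\sqrt e\,r}=O\bigl(e^{-(b+\eta)r^2+2b\sqrt e\,\varepsilon r^2}\bigr)=O(\delta).
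\]
Lemma~\ref{stable} now gives $|H(z)|\le r^{O(r)}\delta e^{(2b-\sigma)|z|^2}$, which is~\eqref{small}.

\medskip
\emph{Step 3. An approximate functional equation.} Fix $\nu\in\Omega$ and define
\[
G_\nu(z):=F(z+\nu)f_k'(z)-F(z)f_k'(z+\nu)+c_k(\nu)f_k'(z)f_k'(z+\nu).
\]
As $c_k$ is additive, for every $\omega\in\Omega$ we have
\[
G_\nu(z)=E_{\omega+\nu}(z+\nu)f_k'(z)-E_\omega(z)f_k'(z+\nu).
\]
Let $r':=\varepsilon r/2$. By the second estimate in~\eqref{jets} and the inequality $2\sigma<b$,
\[
|G_\nu^{(i)}(\omega)|e^{-b|\omega|^2}=O(\delta^2)\qquad(|\omega|<r',\ i<s).
\]
For large $k$ we have $\sqrt e\,r'+|\nu|\le\varepsilon r$. So~\eqref{small} gives $|G_\nu|_{\sqrt e\,r'}\le r^{O(r)}\delta e^{2e\sigma r'^2}$. By Lemma~\ref{stable} with radius $r'$,
\begin{equation}\label{almost}
|G_\nu(z)|\le r^{O(r)}\bigl(\delta^2+\delta e^{-2\eta r'^2}\bigr)=o(\delta)
\end{equation}
as $k\to\infty$, uniformly for $z$ in a compact set.

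\medskip
\emph{Step 4. Passage to the limit.} Choose a closed disc $\Delta$ whose translates by $\Omega$ cover $\C$ and whose boundary contains no zero of $f'$. Let
\[
\mu_k:=\max\bigl(\delta,\sup_\Delta|F|\bigr).
\]
Solving the definition of $G_\nu$ for $F(z+\nu)$ and using~\eqref{almost}, we find that $F(z+\nu)=O_\nu(\mu_k)$ for $z\in\partial\Delta$. By the maximum principle, the functions $F/\mu_k$ are uniformly bounded on each $\Delta+\nu$. Along a subsequence, $F/\mu_k$ therefore converges locally uniformly to an entire function $g$, and $c_k/\mu_k$ converges to a map $c$. By the choice of $\mu_k$, the limits $g$ and $c$ are not both zero.

Let $h:=g/f'$. By~\eqref{almost},
\begin{equation}\label{quasi}
h(z+\nu)=h(z)-c(\nu)\qquad(\nu\in\Omega).
\end{equation}
In particular $h$ is not identically zero. By~\eqref{jets} and~\eqref{quasi}, the function
\[
g(z)+c(\omega)f'(z)=h(z-\omega)f'(z)
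\]
vanishes to order at least $s$ at $\omega$, for every $\omega\in\Omega$.

\medskip
\emph{Step 5. Counting the zeros of $f'$.} Suppose that $f'$ vanishes on an $\Omega$-periodic divisor with $Z$ points per period parallelogram. Jensen's formula gives $Z\pi/(2a)\le\tau(f')\le\sigma$, so
\begin{equation}\label{jensen}
Z<s/e.
\end{equation}
Let $n$ be the order of $h$ at $0$, and let $p$ be the number of poles of $h$ modulo $\Omega$, counted with multiplicity. By Step 4, $f'$ vanishes to order at least $s-n$ on $\Omega$. So~\eqref{jensen} forces $n\ge1$, and the poles of $h$ lie outside $\Omega$. As $g=hf'$ is entire, $f'$ also vanishes on the polar divisor of $h$. We may therefore take
\[
Z=p+\max(s-n,0).
\]

Suppose that $p=0$. Then $h'$ is an entire elliptic function, so $h(z)=\gamma z$ with $\gamma\ne0$, and $c(z)=-\gamma z$ by~\eqref{quasi}. If $s=1$ this is impossible, because $c$ is antilinear. If $s\ge2$, then $Z=s-1\ge s/2$, contrary to~\eqref{jensen}.

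Suppose that $p\ge1$. Then $s\ge2$ by~\eqref{jensen}, so $c$ is complex linear. Thus $h+c$ is a non-constant elliptic function, and $p\ge2$. The non-constant elliptic function $h'$ has at most $2p$ poles and vanishes to order $n-1$ at $0$. So $n\le2p+1\le5p/2$, and
\[
Z\ge\frac{2n}5+\max(s-n,0)\ge\frac{2s}5>\frac se.
\]
This again contradicts~\eqref{jensen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(1) and (2)]
If $s=1$, consider the lattices $\Omega(\xi)=\Z+\xi\Z$ with $\operatorname{Im}\xi>0$. If $s\ge2$, fix a lattice $\Omega_0$ and consider $\Omega(\xi)=\xi\Omega_0$ with $\xi\ne0$. Suppose that $\Omega(\xi)$ is $s$-exceptional for uncountably many $\xi$. For each such $\xi$, choose a non-constant $f_\xi\in\I_s(\Omega(\xi))$, a positive rational number $\sigma$ below the value of $\tau_s$ for $\Omega(\xi)$, and an integer $B$, such that $|f_\xi(z)|\le Be^{\sigma|z|^2}$. Uncountably many $\xi$ share the same $\sigma$ and $B$.

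The space of entire functions with locally uniform convergence is separable and metrizable. So one of the corresponding pairs $(\xi,f_\xi)$ is the limit of a sequence of other such pairs $(\xi_k,f_{\xi_k})$, with $\xi_k\ne\xi$. If $s\ge2$, this contradicts Proposition~\ref{rigid} with $\beta_k=\xi_k/\xi-1$.

If $s=1$, the real linear map that sends $1$ to $1$ and $\xi$ to $\xi_k$ has the form $z\mapsto\alpha_k(z+\beta_k\bar z)$, where $\alpha_k\to1$, $\beta_k\to0$ and $\beta_k\ne0$. After a slight increase of $\sigma$, the functions $f_{\xi_k}(\alpha_kz)$ with large $k$ contradict Proposition~\ref{rigid}.
\end{proof}

\subsection{A bound for every lattice}
Here $s=1$, so the nodes $z_0,z_1,\dots$ list $\Omega$ without repetition.

\begin{proof}[Proof of Theorem~\ref{main2}(3)]
Choose $\sigma$ with $\tau(f)<\sigma<\tau_1/2$. For an entire function $F$, let $R_N(F)$ be the value at $z_N$ of the difference between $F$ and its Lagrange interpolation polynomial at $z_0,\dots,z_{N-1}$. Then
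\[
R_N(F)=F(z_N)+\sum_{n<N}T_{Nn}F(z_n)=\frac{P_N(z_N)}{2\pi i}\oint\frac{F(w)\,dw}{P_N(w)(w-z_N)},
\]
where the $T_{Nn}$ do not depend on $F$ and the contour surrounds $z_0,\dots,z_N$. For large $N$ we take the contour $|w|=\sqrt e\,r_N$. Since $2e\sigma r_N^2\sim\sigma N/\tau_1$ and $\sigma/\tau_1<1/2$, Proposition~\ref{nodeprop} gives $C,\eta>0$ with
\begin{equation}\label{remainder}
|R_N(F)|\le Ce^{-\eta N}\sup_z|F(z)|e^{-2\sigma|z|^2}\qquad(N\ge0).
\end{equation}

Fix $n$, and let $k$ be the rank of the symmetric matrix $H=(f(z_i+z_l))_{i,l<n}$. Its entries lie in $\OO$. Let $T$ be the lower unitriangular $n\times n$ matrix with entries $T_{il}$, and put $H':=THT^{\mathsf T}$. The entry $H'_{il}$ is obtained from $f(z+w)$ by applying $R_i$ in $z$ and $R_l$ in $w$. Since $f(z+w)=O(e^{2\sigma|z|^2+2\sigma|w|^2})$, two applications of~\eqref{remainder} give $|H'_{il}|\le C'e^{-\eta(i+l)}$, with $C'$ independent of $n$.

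Let $I$ be the set of indices of those rows of $H$ that are not in the span of the earlier rows. Then $\#I=k$, and the principal submatrix $H_{I,I}$ is invertible by symmetry. Every row of $H$ is a combination of rows in $I$ of no larger index. So the rows of $TH$ indexed by $I$ are obtained from the rows of $H$ indexed by $I$ by a unitriangular matrix $S$. By symmetry again, $H'_{I,I}=SH_{I,I}S^{\mathsf T}$. Hence
\[
1\le|\det H_{I,I}|=|\det H'_{I,I}|\le k!\,C'^ke^{-\eta k(k-1)}.
\]
This bounds $k$ independently of $n$.

By Lemma~\ref{schwarz} and~\eqref{subfinite}, a subcritical function that vanishes on $\Omega$ is zero. So the translates $f(z+\omega)$, $\omega\in\Omega$, span a space of finite dimension. Let $\mathbf f$ be a column vector formed by a basis of this space. There are commuting invertible matrices $A_1,A_2$ with $\mathbf f(z+\omega_i)=A_i\mathbf f(z)$. Choose a matrix $X$ that is a polynomial in $A_1$ and satisfies $e^{\omega_1X}=A_1$. Then $e^{-zX}\mathbf f(z)$ has period $\omega_1$, so
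\[
e^{-zX}\mathbf f(z)=\sum_{m\in\Z}\mathbf v_me^{2\pi imz/\omega_1},\qquad e^{-\omega_2X}A_2\mathbf v_m=e^{2\pi im\omega_2/\omega_1}\mathbf v_m.
\]
The numbers $e^{2\pi im\omega_2/\omega_1}$ are distinct, so only finitely many $\mathbf v_m$ are non-zero. Therefore $f$ is an exponential polynomial.
\end{proof}

\section{Proof of Theorem~\ref{main3}}\label{proof3}

The ring $\I_\infty(\Omega)$ is closed under differentiation. This replaces multiplication by $z$, which is not available on a general lattice. The following lemma is a case of a theorem of Cayford and Straus~\cite{CS}. We include a proof.

\begin{lemma}\label{cs}
Let $f$ be entire, and suppose that $\sum_{h=1}^kL_h(f^h)=0$, where $L_h\in\C[d/dz]$ and $L_k\ne0$. Then $\log^+|f|_r=O(r)$.
\end{lemma}

\begin{proof}
Here $C$ denotes constants that depend on $f$ and the $L_h$, and $r\ge1$. For an entire function $y$ and $\mu\in\C$,
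\[
y(z)=e^{\mu z}y(0)+\int_0^ze^{\mu(z-w)}\bigl(y'(w)-\mu y(w)\bigr)\,dw.
\]
Applying this to the linear factors of $L_k$ one at a time gives $|f|_r^k\le e^{Cr}(1+|L_k(f^k)|_r)$. Put $V(r):=\log^+|f|_r$. The equation and Cauchy's inequality imply that
\[
kV(r)\le(k-1)V(r+\delta)+Cr+C\log(1/\delta)\qquad(0<\delta\le1).
\]
We use this at the radii $r+1-2^{-i}$ with $\delta=2^{-i-1}$, for $0\le i<n$. With $q:=(k-1)/k$, we obtain
\[
V(r)\le q^nV(r+1)+C\sum_{i<n}q^i(r+1+i).
\]
Letting $n\to\infty$ gives $V(r)=O(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Part (1) is contained in Proposition~\ref{critprop}. Let $f\in\I_\infty(\Omega)$ with $\chi(f)<\lambda$. Take $t$ and $\theta$ as in~\eqref{subinfinite}, and put $\varepsilon:=(1-\theta)/4$. For large $N$, consider the functions
\[
(f^h)^{(i)},\qquad 0\le i<N^{1-\varepsilon},\quad 1\le h\le\lceil N^{2\varepsilon}\rceil.
\]
They lie in $\I_\infty(\Omega)$, and there are at least $N^{1+\varepsilon}$ pairs $(i,h)$. For $n\ge N$, Cauchy's inequality and~\eqref{subinfinite} give
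\[
\log\bigl|(f^h)^{(i)}\bigr|_{tr_n}\le\log i!+hn^\theta=O\bigl(n^{1-\varepsilon}\log n\bigr).
\]
By Proposition~\ref{relations}, $f$ satisfies an equation as in Lemma~\ref{cs}. So $\tau(f)=0$. Since $f\in\I_1(\Omega)$, Theorem~\ref{main2}(3) shows that $f$ is an exponential polynomial. If $\Omega\subset K$, it is a polynomial by Theorem~\ref{main1}(2).
\end{proof}

\appendix
\section{Radial Potentials}\label{radial}

Let $\phi$ be continuous on $[0,1]$ and positive on $[0,1)$. For $x\ge0$, the mean of $\log|x-w|$ on the circle $|w|=y$ is $\log\max(x,y)$. Hence
\[
U_\phi(x)=2\pi\int_0^1\phi(y)\log\max(x,y)\,y\,dy.
\]
It follows that $U_\phi$ is continuous, that $U_\phi(x)=m_\phi\log x$ for $x\ge1$, and that
\begin{equation}\label{ode}
xU_\phi'(x)=2\pi\int_0^x\phi(y)\,y\,dy\qquad(0<x<1).
\end{equation}
In particular, $U_\phi$ is strictly increasing and $U_\phi(1)=0$.

\subsection{The uniform density}
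For $\phi=1$, integrating~\eqref{ode} gives
\begin{equation}\label{discpot}
m_\phi=\pi,\qquad U_\phi(x)=\frac\pi2(x^2-1)\qquad(0\le x\le1).
\end{equation}

\subsection{The Bessel density}
The function $\phi(x)=J_0(j_0x)$ is positive on $[0,1)$ and satisfies $\phi(0)=1$, $\phi(1)=0$ and $(x\phi')'=-j_0^2x\phi$. So
\[
x\phi'(x)=-j_0^2\int_0^x\phi(y)\,y\,dy,
\]
and $\phi$ decreases on $[0,1]$. Comparing with~\eqref{ode} and using $U_\phi(1)=\phi(1)=0$, we obtain
\begin{equation}\label{besselpot}
U_\phi(x)=-\frac{2\pi}{j_0^2}\,\phi(x)\qquad(0\le x\le1).
\end{equation}

\end{document}
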